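# Well-Posedness and Constraint Propagation of the $C^2$-adjusted Formulation

Claude

*Autonomous unpublished manuscript*

### — Adjusting the Extrinsic Curvature but Not the Metric —

**Abstract.** The $C^2$-adjusted ADM formulation subtracts the functional derivative of the constraint norm from the evolution equations. Tsuchiya, Yoneda and Shinkai showed that its constraint amplification factors on flat space have negative real part. We treat the full nonlinear system with periodic boundary conditions. If the metric equation is adjusted, the Cauchy problem is ill-posed, however small the multiplier. If only the extrinsic curvature is adjusted, it is well-posed in Sobolev spaces without loss of derivatives, for data with arbitrary constraint violation. For the latter system we derive an explicit range of the multiplier that damps the nonlinear constraints on curved backgrounds. We apply this result to the polarized Gowdy-wave testbed and to Kasner spacetimes.

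## I. INTRODUCTION

Numerical relativity usually starts from the Arnowitt-Deser-Misner (ADM) decomposition [1], which divides the Einstein equations into evolution equations and constraints. A free evolution imposes the constraints only initially. Discretization then moves the fields off the constraint surface, so the behavior of the equations away from that surface is important.

A common remedy is to add constraint terms to the evolution equations. Detweiler [2] found terms that decrease a constraint norm under maximal slicing. Brodbeck et al. [3] and Gundlach et al. [4] built damping into hyperbolic systems. Yoneda and Shinkai [5] proposed to judge such terms by their constraint amplification factors (CAFs). Derivatives of the constraints were added in [5], by Calabrese [6], and by Paschalidis [7], who obtained hyperbolic-parabolic systems in first-order variables and showed damping on flat space. For wave-gauge formulations, damping has been proved on stationary black hole backgrounds [8], recently on all subextremal Kerr spacetimes [9].

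Fiske [10] proposed to subtract the gradient of the constraint norm $C^2$. Tsuchiya, Yoneda and Shinkai applied this idea to the ADM equations [11] and to the Baumgarte-Shapiro-Shibata-Nakamura (BSSN) equations [12]. The main result of [11] is that all CAFs on flat space have negative real part when the multipliers $\kappa_\gamma$ and $\kappa_K$, for the metric and the extrinsic curvature, are equal and positive.

Their simulations of the Gowdy-wave testbed [13] left two problems. Runs that adjusted only the metric stopped suddenly, while runs that adjusted only the extrinsic curvature continued. Moreover, useful multipliers could be found only by trial. To our knowledge, neither the nonlinear Cauchy problem nor damping on a curved background has been treated analytically for this system.

In this article we prove three results.

1. With $\kappa_\gamma>0$ the system is ill-posed, even at Minkowski data (Theorem 1). The same holds for the BSSN system of [12].
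2. With $\kappa_\gamma=0$ and $\kappa_K>0$ it is well-posed without loss of derivatives, in the twelve ADM variables and for arbitrary constraint violation (Theorem 2).
3. In the latter case $C^2$ obeys an explicit differential inequality. Small nonlinear violations decay at any prescribed rate near spacetimes whose slices satisfy a rigidity condition (Theorem 3).

Thus, among the multipliers $\kappa_\gamma\ge0$, $\kappa_K>0$, the formulation is well-posed if and only if $\kappa_\gamma=0$. The CAFs cannot detect this distinction.

Section II explains the mechanism. Section III gives the results for the ADM equations, Sec. IV the examples, and Sec. V a summary. The longer proofs are in the Appendices. We consider vacuum only, and we report no simulations.

## II. THE IDEA OF $C^2$-ADJUSTED SYSTEMS AND THEIR SECOND VARIATION

### A. The idea of $C^2$-adjusted systems and CAFs

For evolution equations $\partial_tu=f(u)$ with constraints $C^a(u)$, Fiske's system is
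$$
\partial_tu=f(u)-\kappa\frac{\delta C^2}{\delta u},\qquad C^2=\int C_aC^a\,d^3x. \tag{2.1}
$$
For $\kappa\ge0$, the new term contributes non-positively to $dC^2/dt$. The CAFs are the eigenvalues of the Fourier-transformed evolution equations of $C^a$, linearized about a field that satisfies the constraints.

### B. The idea of the second variation

Linearize the new term about a field that violates the constraints. On a perturbation $v$ it acts as
$$
-2\kappa\left[(DC)^*DC\,v+C_a\,D^2C^a\,v\right]. \tag{2.2}
$$
The first operator in the bracket is non-negative, and it is the only one that enters the CAFs. The second has no sign. Its coefficient is small, but it alone acts on perturbations with $DC\,v=0$, such as gravitational waves.

For a transverse-traceless perturbation $g$ of a flat metric, $\int R\,d^3x=-\frac14\int|\partial g|^2d^3x$ to second order. If the Hamiltonian constraint has the constant value $\mathcal H$, then (2.2) contributes
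$$
\partial_tg=-\kappa_\gamma\mathcal H\,\Delta g+\cdots. \tag{2.3}
$$
For $\mathcal H>0$ this is a backward heat equation. No such term arises from varying $K_{ij}$ alone, because the Hamiltonian constraint is algebraic in $K_{ij}$ and the momentum constraint is linear in it. We now turn these two observations into theorems.

## III. APPLICATION TO THE ADM FORMULATION

### A. The $C^2$-adjusted ADM formulation

We work on the torus $(\mathbb R/\mathbb Z)^3$. We write $\|\cdot\|_s$ for the $H^s$ norm of Cartesian components and $\|\cdot\|$ for the $L^2$ norm. The constraints and their norm are
$$
\mathcal H=R+K^2-K_{ij}K^{ij},\qquad \mathcal M_i=D_jK^j{}_i-D_iK,\qquad
C^2=\int(\mathcal H^2+\gamma^{ij}\mathcal M_i\mathcal M_j)\,d^3x.
$$
The system of [11] is
$$
\partial_t\gamma_{ij}=-2\alpha K_{ij}+\mathcal L_\beta\gamma_{ij}-\Big(\kappa_\gamma\frac{\delta C^2}{\delta\gamma}\Big)_{ij}, \tag{3.1}
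$$
$$
\partial_tK_{ij}=\alpha(R_{ij}+KK_{ij}-2K_{il}K^l{}_j)-D_iD_j\alpha+\mathcal L_\beta K_{ij}-(\kappa_KW)_{ij}, \tag{3.2}
$$
where $W^{mn}=\delta C^2/\delta K_{mn}$. The multipliers are constant symmetric linear maps on symmetric matrices. We call them *scalar* when they are multiples of $\delta_{im}\delta_{jn}$, as in the analysis and simulations of [11].

The gauge is
$$
\alpha=q\sqrt{\det\gamma}, \tag{3.3}
$$
with $q>0$ and $\beta^i$ prescribed smooth functions of $(t,x)$. The harmonic slicing of the testbeds corresponds to constant $q$ and $\beta=0$. We put $\partial_0=\partial_t-\beta^k\partial_k$.

With $(N,X^i)=(\mathcal H,\mathcal M^i)/\sqrt{\det\gamma}$, an integration by parts gives
$$
W^{mn}=-2\sqrt{\det\gamma}\,(S^{mn}-\gamma^{mn}S^l{}_l),\qquad S_{ij}=D_{(i}X_{j)}+2NK_{ij}. \tag{3.4}
$$
Define $p^{mn}=K\gamma^{mn}-K^{mn}$ and $(B^kX)^{mn}=\gamma^{k(m}X^{n)}-\gamma^{mn}X^k$. Then
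$$
W=4\mathcal Hp-2B^k\partial_k\mathcal M^\sharp+(\text{terms }\partial\gamma\cdot\mathcal M), \tag{3.5}
$$
where $\sharp$ raises the index. The map $\xi_kB^k$ is injective for $\xi\neq0$. We write $W(c)$ for (3.4) with an arbitrary pair $c=(h,m_i)$ in place of $(\mathcal H,\mathcal M_i)$.

Suppose $\gamma_{ij}$ obeys the unadjusted ADM equation, and a tensor $k_{ij}$ is added to the unadjusted equation for $K_{ij}$. The standard constraint propagation equations [14] then become
$$
\partial_t(\mathcal H,\mathcal M)=\mathcal T(\mathcal H,\mathcal M)+\mathcal Ak, \tag{3.6}
$$
where
$$
\begin{aligned}
\mathcal T(h,m)&=\big(\beta^i\partial_ih-2\alpha D_im^i+2\alpha Kh-4m^i\partial_i\alpha,\ \ \mathcal L_\beta m_i-\tfrac12\alpha\partial_ih-h\partial_i\alpha+\alpha Km_i\big),\\
\mathcal Ak&=\big(2p^{ij}k_{ij},\ \ D^jk_{ij}-D_ik^j{}_j\big).
\end{aligned}
$$

### B. Adjustment of the metric

**Theorem 1.** *Let $q=1$ and $\beta=0$.*

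*(a) Take scalar multipliers $\kappa_\gamma>0$, $\kappa_K\ge0$. There are smooth solutions of (3.1)–(3.2) on intervals $[0,t_j]$, with $t_j\to0$, whose initial data converge in $C^\infty$ to $(\delta_{ij},0)$ while $\|\gamma(t_j)\|_2\to\infty$.*

*(b) Take any positive definite multipliers, and any spatially constant solution with $\mathcal H>0$ at $t=0$. There are $a,T>0$ such that, for all large $n\in2\pi\mathbb N$, the linearized equations have a nonzero solution $v(t)e^{inx}$ with $|v(t)|\ge a\,e^{an^2t}|v(0)|$ on $[0,T]$.*

By (a), existence, uniqueness and continuous dependence cannot all hold at Minkowski data. By (b), anisotropic multipliers do not help, since no linear estimate holds with any finite loss of derivatives. We prove (a) here and (b) in Appendix A.

*Proof of (a).* For $n\in2\pi\mathbb N$, let
$$
\theta^1=dx,\qquad\theta^2=\cos nx\,dy+\sin nx\,dz,\qquad\theta^3=-\sin nx\,dy+\cos nx\,dz.
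$$
Consider the circularly polarized waves, of Bianchi type VII$_0$,
$$
\begin{aligned}
\gamma&=g_1\theta^1\theta^1+(g+w)\theta^2\theta^2+(g-w)\theta^3\theta^3,\\
K&=K_1\theta^1\theta^1+(K_0+v)\theta^2\theta^2+(K_0-v)\theta^3\theta^3,
\end{aligned} \tag{3.7}
$$
whose coefficients depend only on $t$.

On $\mathbb R^3$, these are exactly the symmetric tensors invariant under the translations in $y$ and $z$, the screw motions preserving the $\theta^i$, and the half-turns about the three axes. No nonzero vector field has these symmetries. With scalar multipliers the equations commute with Euclidean motions. Hence $\mathcal M_i=0$, $\mathcal H$ is constant in space, and the right-hand sides are again of the form (3.7).

The system therefore reduces exactly to ordinary differential equations. Since the $\theta^i$ are orthonormal for $\delta_{ij}$, the functional derivatives reduce to the partial derivatives of $C^2=\mathcal H^2$ with respect to the diagonal components. For example,
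$$
\dot w=-2\alpha v-\kappa_\gamma\mathcal H\,\frac{\partial\mathcal H}{\partial w}.
$$

Put $r=nw$. The curvature of a left-invariant metric [15] gives
$$
R=R^1{}_1=-\frac{2r^2}{\det\gamma},\qquad R^2{}_2=-R^3{}_3=\frac{2gnr}{\det\gamma}. \tag{3.8}
$$
The remaining part $K^2-K_{ij}K^{ij}$ of $\mathcal H$ is independent of $n$ and even under $(w,v)\to(-w,-v)$.

Fix $0<\varepsilon\le\frac12$, and write $Z=(g_1,g,K_1,K_0)$ and $Z_0=(1,1,\varepsilon,\varepsilon)$. While $|Z-Z_0|\le\frac14$ and $|r|,|v|\le1$, we have, uniformly in $n$,
$$
\dot Z=O(1),\qquad\dot v=O(n|r|+|v|),\qquad
\dot r=\frac{4\kappa_\gamma\mathcal H}{\det\gamma}\,n^2r+O(|r|+n|v|). \tag{3.9}
$$
In the equation for $K_0$, the two large Ricci components cancel up to $O(r^2)$.

Start from $Z=Z_0$, $v=0$, $r=e^{-\sqrt n}$, so that $\mathcal H(0)\to6\varepsilon^2$. Fix $0<H_*<6\varepsilon^2$, and let $t_n$ be the first exit time from the set
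$$
|Z-Z_0|\le\tfrac14,\qquad|v|\le r\le1,\qquad\mathcal H\ge H_*.
$$
For large $n$, (3.9) gives $\dot r\ge an^2r$ on $[0,t_n]$, with $a>0$ independent of $n$. Consequently
$$
t_n\le a^{-1}n^{-3/2},\qquad v=O\Big(n\int_0^tr\Big)=O(r/n),\qquad Z=Z_0+O(n^{-3/2}),\qquad w=O(1/n).
$$
It follows that $\mathcal H=6\varepsilon^2-2r^2+o(1)$, which forces $r<1$. The only possible exit is therefore $\mathcal H(t_n)=H_*$.

Hence $2r(t_n)^2\to6\varepsilon^2-H_*>0$ and $\|\gamma(t_n)\|_2\ge nr(t_n)\to\infty$. The initial data converge in $C^\infty$ to $(\delta_{ij},\varepsilon\delta_{ij})$. Choose $\varepsilon_j\to0$, $H_*=3\varepsilon_j^2$, and $n_j$ large enough for each $j$. ∎

The proof also shows that a small value of $C^2$ can mislead. Fix $\varepsilon$ and take $H_*$ small. Then $C^2$ falls from about $36\varepsilon^4$ to almost zero in an arbitrarily short time, while $(\gamma,K)$ changes by $o(1)$ in the supremum norm. The violation has been converted into the effective energy of short gravitational waves, in the sense of Burnett [16].

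The argument is unchanged for $\alpha=1$ or for $\partial_t\alpha=-\alpha^2K$, after adding $\alpha$ to $Z$.

It also covers the BSSN system of [12] with scalar multipliers and $\lambda_{\tilde\gamma}>0$. Take $\tilde\gamma_{ij}$ and $\tilde A_{ij}$ of the form (3.7), with $\varphi$ and $K$ spatially constant and $\tilde\Gamma^i=0$. The vector constraints vanish by symmetry, and the two algebraic scalar constraints are even in $(w,v)$. Thus (3.9) holds with an extra factor $e^{-4\varphi}$ in the leading term. The initial values $\varphi=0$, $K=3\varepsilon$, $\tilde A_{ij}=0$ give the same conclusion.

### C. Adjustment of the extrinsic curvature alone

**Theorem 2.** *Let $\kappa_\gamma=0$, let $\kappa_K$ be positive definite, and let $s\ge4$ be an integer. Take any data $(\gamma,K)\in H^{s+1}\times H^s$ with $\gamma$ positive definite. They need not satisfy the constraints. There is $T>0$ such that (3.1)–(3.3) has a unique solution with*
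$$
(\gamma,K)\in L^\infty([0,T];H^{s+1}\times H^s),\qquad\mathcal M\in L^2([0,T];H^s).
$$
*For fixed gauge and multiplier, $T$ and these norms are controlled by the norm of the data and a lower bound for $\gamma$. On sets of data with such bounds, the solution depends continuously on the data in $C([0,T];H^{s'+1}\times H^{s'})$ for every $s'<s$. Smooth data give smooth solutions.*

The adjustment is essential for this estimate. When $\kappa_K=0$ the ADM equations are only weakly hyperbolic [17]. For instance, if $X$ is divergence-free, then $\delta K_{ij}=\partial_{(i}X_{j)}$, $\delta\gamma_{ij}=-2t\,\delta K_{ij}$ solves the linearized equations on flat space and loses one derivative.

The proof has two steps. In Appendix B we treat the constraints as independent unknowns and obtain a symmetric hyperbolic-parabolic system. This gives existence with the loss of one derivative. In Appendix C we recover that derivative by two changes of variable.

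### D. Constraint propagation on curved backgrounds

From now on $\kappa_\gamma=0$, and $\kappa>0$ is the least eigenvalue of $\kappa_K$. Let $G$ be a group of isometries of the flat torus, possibly trivial, that preserves $q$, $\beta$ and $\kappa_K$. By uniqueness, $G$-invariant data give $G$-invariant solutions.

For $c=(h,m)$, put $e(c)=h^2+\gamma^{ij}m_im_j$ and
$$
\mathcal Q(c)=10\alpha Kh^2+2\alpha(K\gamma^{ij}+K^{ij})m_im_j-hm^i\big(9\partial_i\alpha+4\alpha\,\partial_i\ln\sqrt{\det\gamma}\big)-e(c)\,\partial_i\beta^i.
$$
On each slice we define three numbers:
$$
\Lambda=\max_{x,\,c\ne0}\frac{\mathcal Q(c)}{e(c)},\qquad
\chi=\max_x\alpha\Big(\sum_{ij}\gamma_{ij}^2\Big)^{1/2},\qquad
\sigma^2=\inf_c\frac{\|W(c)\|^2}{\int e(c)\,d^3x}.
$$
The infimum is over nonzero smooth $G$-invariant fields. Finally, set
$$
\Gamma=\frac{\kappa\sigma^2}{2}-\Lambda-\frac{9\chi^2}{32\kappa}. \tag{3.10}
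$$

**Theorem 3.**

*(a) Every smooth $G$-invariant solution, whatever the size of its constraint violation, satisfies $dC^2/dt\le-\Gamma C^2$.*

*(b) Let $\bar\Gamma(t)$ be the value of (3.10) on a smooth $G$-invariant vacuum solution defined for $0\le t\le T$. For every $\epsilon>0$ there is $\delta>0$ such that all smooth $G$-invariant data within $\delta$ of its data in $H^5\times H^4$ give solutions on $[0,T]$, and*
$$
C^2(t)\le C^2(0)\exp\Big(\epsilon t-\int_0^t\bar\Gamma\,dt'\Big). \tag{3.11}
$$

*(c) On a smooth slice, $\sigma>0$ if the middle eigenvalue of $K^i{}_j$ vanishes nowhere and the equation $D_{(i}X_{j)}+2NK_{ij}=0$ has no nonzero $G$-invariant solution.*

The equation in (c) says that the vector with normal component $-2N$ and tangential component $X$ deforms the slice without changing its metric to first order. The condition is thus infinitesimal rigidity.

On a vacuum solution, $\Lambda$, $\chi$ and $\sigma$ do not depend on $\kappa$. Hence, if $\sigma>0$ on $[0,T]$, formula (3.10) gives a multiplier for any prescribed damping rate. Part (a) also shows that vanishing constraints remain zero.

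*Proof.* (a) Insert (3.6) and $\partial_t\gamma^{ij}=2\alpha K^{ij}+\mathcal L_\beta\gamma^{ij}$ into $dC^2/dt$. Integrate the shift term and the term $\mathcal M^i\partial_i\mathcal H$ by parts. The result is
$$
\frac{dC^2}{dt}=\int\Big[-W\!\cdot\kappa_KW-3\alpha\mathcal H\,\partial_i\mathcal M^i+\mathcal Q(\mathcal H,\mathcal M)-6\alpha K\mathcal H^2\Big]d^3x.
$$
The trace of (3.4) is $\gamma_{mn}W^{mn}=4\partial_i\mathcal M^i+8K\mathcal H$. Eliminating $\partial_i\mathcal M^i$, we obtain the exact identity
$$
\frac{dC^2}{dt}=\int\Big[-W\!\cdot\kappa_KW-\tfrac34\alpha\mathcal H\gamma_{mn}W^{mn}+\mathcal Q(\mathcal H,\mathcal M)\Big]d^3x. \tag{3.12}
$$
The middle term is at most $\frac\kappa2|W|^2+\frac{9\chi^2}{32\kappa}\mathcal H^2$. This proves (a).

(b) The vacuum solution also solves the adjusted equations. By property (iii) in Appendix B, nearby solutions exist on $[0,T]$ and stay close in $H^4\times H^3$, hence in $C^1\times C^0$. Therefore $\Lambda$ and $\chi$ converge uniformly to their background values as $\delta\to0$.

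Let $\bar W$ be the background operator. Since $\xi_kB^k$ is injective, Gårding's inequality gives $\|\partial m\|\le C(\|\bar W(c)\|+\|c\|)$. By (3.5),
$$
\|W(c)-\bar W(c)\|\le o(1)\,(\|\partial m\|+\|c\|)\le o(1)\,(\|\bar W(c)\|+\|c\|).
$$
Thus $\sigma$ also converges uniformly, and the same estimate shows that it is continuous in $t$. For small $\delta$ we have $\Gamma\ge\bar\Gamma-\epsilon$, and (a) gives (3.11).

(c) By (3.4), $\|W\|$ is comparable to $\|S\|$. Put $N=(1-\Delta)^{1/2}\nu$. Then $S$ is a first-order pseudodifferential operator on $(\nu,X)$ with principal symbol $i\xi_{(i}X_{j)}+2|\xi|\nu K_{ij}$.

If the symbol vanishes with $\nu\ne0$, then $K_{ij}$ vanishes on the plane annihilated by $\xi$. By eigenvalue interlacing its middle eigenvalue is then zero, contrary to the hypothesis. So $\nu=0$, hence $X=0$, and the symbol is injective. The elliptic estimate reads
$$
\|N\|+\|X\|_1\le C\big(\|S\|+\|N\|_{-1}+\|X\|\big).
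$$
If $\sigma=0$, this estimate and Rellich's theorem give a convergent subsequence of a normalized minimizing sequence. Its limit is a nonzero $G$-invariant solution of $S=0$, smooth by ellipticity. This is a contradiction. ∎

## IV. EXAMPLES

### A. Gowdy-wave testbed

The testbed [13] is the vacuum metric
$$
ds^2=t^{-1/2}e^{\lambda/2}(-dt^2+dx^2)+t(e^Pdy^2+e^{-P}dz^2),\qquad P=J_0(2\pi t)\cos2\pi x,
$$
where $\lambda$ is determined by the constraints. We evolve towards the singularity with $t=t_0e^{-a\tau}$, $a>0$, so that $q=a$ and $\beta=0$. Positive multipliers for the time $\tau$ correspond to the negative ones used for backward time in [11].

Take $\kappa_K$ scalar. Let $G$ be generated by the translations and reflections in $y$ and $z$. The invariant fields are the diagonal ones depending only on $x$, as in the test.

Write $k_i$ for the diagonal components of $K^i{}_j$, and put $u=m^x$ and $w_i=\gamma_{ii}W^{ii}$ (no sum). Equation (3.4) becomes
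$$
\begin{aligned}
w_1&=4h(k_2+k_3),\\
w_2&=4h(k_1+k_3)+2\partial_xu-u\,\partial_xP,\\
w_3&=4h(k_1+k_2)+2\partial_xu+u\,\partial_xP.
\end{aligned} \tag{4.1}
$$
Here $k_2+k_3=a/\alpha>0$. So $w_1$ controls $h$, after which $w_2+w_3$ controls $\partial_xu$ and $w_3-w_2$ controls $u\,\partial_xP$.

Poincaré's inequality gives $\|u\|\le C(\|\partial_xu\|+\|u\sin2\pi x\|)$. Hence, on every finite interval of $\tau$, there is $b>0$ such that
$$
\sigma\ge b\,|J_0(2\pi t)|. \tag{4.2}
$$
The zeros of $J_0$ are isolated, so $\int_0^\tau\bar\Gamma\to\infty$ as $\kappa\to\infty$, for every $\tau>0$. By (3.11), the nonlinear system reduces all sufficiently small violations in this test by any prescribed factor at any prescribed time.

### B. Kasner and flat backgrounds

The exponents of a non-flat Kasner spacetime have signs $(-,+,+)$, so the middle eigenvalue of $K^i{}_j$ is nonzero. The symbol computation in the proof of Theorem 3(c), applied to each Fourier mode, shows that $S=0$ only for $N=0$ and constant $X$.

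Constant vectors are excluded by taking $G=\{x^i\mapsto\pm x^i\}$. Thus any prescribed damping rate is attained on finite time intervals for small three-dimensional perturbations with this one discrete symmetry.

On flat space $\sigma=0$, and Theorem 3 gives no damping. The CAFs can still be computed. For scalar $\kappa_K=\kappa$, (3.6) gives
$$
\partial_t\hat{\mathcal H}=-2i\,k\cdot\hat{\mathcal M},\qquad
\partial_t\hat{\mathcal M}=-\tfrac i2k\hat{\mathcal H}-\kappa\big(|k|^2\hat{\mathcal M}+3k\,(k\cdot\hat{\mathcal M})\big).
$$
The eigenvalues are
$$
-\kappa|k|^2\ \ (\text{twice}),\qquad-2\kappa|k|^2\pm|k|\sqrt{4\kappa^2|k|^2-1}. \tag{4.3}
$$
All have negative real part for $k\ne0$. The main conclusion of [11] therefore survives when the metric adjustment is removed. The cost is that the slowest rate tends to $1/(4\kappa)$ at high frequency instead of growing.

## V. SUMMARY

We determined which of the two terms of the $C^2$-adjusted ADM formulation is compatible with a well-posed Cauchy problem. The metric adjustment acts as a backward heat equation on gravitational waves when $\mathcal H>0$, although the flat-space CAFs all have negative real part. The adjustment of $K_{ij}$ alone removes the derivative loss of the ADM equations. It damps the nonlinear constraints at the rate (3.10), which is computed from the geometry and gauge of a slice.

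This agrees with the parameter study of [11], where the runs with $\kappa_\gamma=0$ were the ones that continued. We do not claim that (2.3) caused the particular crashes seen there, because a finite grid cuts off the growth rate.

Our results assume periodic boundary conditions and finite time intervals, and Theorems 2 and 3 use the gauge (3.3). The neighborhood in Theorem 3(b) depends on $\kappa_K$ and $T$. Boundaries, puncture gauges and evolution up to the singularity are not covered.

## APPENDIX A: GROWING MODES FOR GENERAL MULTIPLIERS

We prove Theorem 1(b). Write $v=(v_\gamma,v_K)$ and $\kappa=\mathrm{diag}(\kappa_\gamma,\kappa_K)$. On the mode $ve^{inx}$,
$$
\delta\mathcal H=(n^2\ell+\ell_0)v,\qquad\delta\mathcal M=in\,bv,
$$
where $\ell,\ell_0,b$ are real and smooth in $t$. The functional $\ell\neq0$ involves only $v_\gamma$, and $b$ restricted to $v_K$ is onto $\mathbb R^3$.

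The Hessian of $\int\mathcal H\,d^3x$ is $n^2\mathsf G+O(1)$. The symmetric matrix $\mathsf G$ involves only $v_\gamma$, and it is negative on transverse-traceless tensors by Sec. II B.

The linearized ADM terms are $n^2\mathsf A+O(1)$, where $\mathsf A$ maps $v_\gamma$ into the $K$ components. Thus $\mathsf A^2=0$, $\ell\mathsf A=0$ and $\mathsf G\mathsf A=0$. By the contracted Bianchi identity, $b\mathsf A$ vanishes on $V=\ker\ell$.

Put $\mathsf S=b^T\gamma^{-1}b+\mathcal H\mathsf G$. By (2.2), the linearized system is
$$
\dot v=-\Big[2n^4\kappa\ell^T\ell+2n^2\kappa(\ell^T\ell_0+\ell_0^T\ell+\mathsf S)-n^2\mathsf A+O(1)\Big]v. \tag{A1}
$$

Let $\Pi$ be the projection onto $V$ along $\kappa\ell^T$. It is orthogonal for the inner product $\kappa^{-1}$. Hence $\mathsf B=2\Pi\kappa\mathsf S|_V$ is self-adjoint for that inner product, with quadratic form $2\mathsf S$.

This form is negative when $v_\gamma\neq0$ is transverse-traceless and $v_K$ is chosen so that $bv=0$. So $\mathsf Be=-a_0e$ for some $e\ne0$ and $a_0>0$. Since $\mathsf{BA}=0$ on $V$ and $\mathsf A^2=0$,
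$$
(\mathsf A-\mathsf B)(e+\mathsf Ae/a_0)=a_0(e+\mathsf Ae/a_0).
$$
Thus $\mathsf A-\mathsf B$ has a positive eigenvalue on $V$.

Write $v=w+y\,\kappa\ell^T$ with $w\in V$. In a smooth basis of $V(t)$, (A1) gives
$$
\dot y=-2n^4(\ell\kappa\ell^T)y+O(n^2|v|),\qquad
\dot w=n^2(\mathsf A-\mathsf B)w+O(n^2|y|+|w|).
$$
For a large constant $L$ and all large $n$, the cone $|y|\le Ln^{-2}|w|$ is forward invariant. Inside it,
$$
\dot w=n^2(\mathsf A-\mathsf B)\big|_{t=0}\,w+O(n^2t+1)|w|.
$$

Split $w=w_++w_-$ according to the eigenvalues of $(\mathsf A-\mathsf B)|_{t=0}$ with positive and with non-positive real part. Choose Euclidean norms and $a_1>0$ so that the first term makes $|w_+|$ grow at a rate at least $3a_1n^2$, and $|w_-|$ at a rate at most $a_1n^2$.

For small $T$ and large $n$, the cone $|w_-|\le|w_+|$ is then invariant on $[0,T]$, and in it $|w_+|$ grows at a rate at least $2a_1n^2$. Initial values with $y=w_-=0$ prove the claim. ∎

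## APPENDIX B: THE EXTENDED SYSTEM

### 1. A local existence theorem

We use the following theorem of Vol'pert and Hudjaev [18] and Kawashima [19, Theorem 2.9]. Consider
$$
A^0\partial_tU+A^k\partial_kU=f_1(U,m,\partial m),\qquad
\hat A^0\partial_tm-\hat A^{kl}\partial_k\partial_lm=f_2(U,m,\partial U,\partial m). \tag{B1}
$$
Assume that $f_1,f_2$ are smooth, that the matrices are symmetric and smooth in $U$, and that $A^0$, $\hat A^0$ and $\hat A^{kl}\xi_k\xi_l$ $(\xi\neq0)$ are positive definite.

Let $r\ge3$, and take $H^r$ data with values in a compact subset of the domain of the coefficients. Then there is a unique solution in $C([0,T];H^r)$ with $m\in L^2([0,T];H^{r+1})$. The time $T$ and these norms are controlled by the $H^r$ norm of the data and the compact set.

The proof is by energy estimates and iteration. It is unchanged on a torus, with coefficients that also depend smoothly on $(t,x)$. In our case $f_2$ is affine in $\partial U$, and the same estimates give three standard properties.

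- (i) Smooth data give smooth solutions as long as the $H^3$ norm is bounded and the values stay in a compact set.
- (ii) Two solutions bounded in $L^\infty H^3$, with $m\in L^2H^4$, differ in $L^2$ by at most a constant times their initial difference.
- (iii) Data $H^3$-close to those of a smooth solution on $[0,T]$ give a solution on $[0,T]$ that stays $H^3$-close.

### 2. Reduction to the form (B1)

Let $F_j=\gamma^{kl}(\partial_k\gamma_{lj}-\partial_j\gamma_{kl})$. In the gauge (3.3), with $\kappa_\gamma=0$,
$$
\alpha R_{ij}-D_iD_j\alpha=\alpha\big(-\tfrac12\gamma^{kl}\partial_k\partial_l\gamma_{ij}+\partial_{(i}F_{j)}\big)+\Psi_{ij},\qquad
\partial_0F_j=-2\alpha\mathcal M_j+\Psi_j,
$$
where the $\Psi$'s are smooth functions of $(t,x,\gamma,\partial\gamma,K)$.

Introduce unknowns $f$ and $c=(h,m)$, initially equal to $F$ and $(\mathcal H,\mathcal M)$. Keep the equation for $\gamma$ and solve
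$$
\begin{aligned}
\partial_tK_{ij}&=(\text{ADM terms})+\alpha\,\partial_{(i}(f-F)_{j)}-(\kappa_KW(c))_{ij},\\
\partial_0f_j&=-2\alpha m_j+\Psi_j,\\
\partial_tc&=\mathcal Tc-\mathcal A\kappa_KW(c).
\end{aligned} \tag{B2}
$$
Following Anderson and York [20], put $z_{kij}=\partial_k\gamma_{ij}-2\gamma_{k(i}f_{j)}$. Suppressing the indices $ij$, we find
$$
\partial_0z_k=-2\alpha\partial_kK+\cdots,\qquad
\partial_0K=-\tfrac12\alpha\gamma^{kl}\partial_kz_l-\kappa_KW(c)+\cdots, \tag{B3}
$$
where the dots are smooth functions of $(t,x,\gamma,z,f,K,m)$.

Regard $z$ as independent, and replace $\partial_k\gamma_{ij}$ by $z_{kij}+2\gamma_{k(i}f_{j)}$ throughout. The difference of these two expressions obeys a linear homogeneous transport equation, so it remains zero.

The equations for $U=(\gamma,f,z,K,h)$ have the first form in (B1), with symmetrizer
$$
|\gamma|^2+|f|^2+\gamma^{kl}z_k\cdot z_l+4|K|^2+h^2.
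$$
By (3.5), the second-order part of $\partial_0m$ is $2(B^k)^T\kappa_KB^l\gamma^{-1}\partial_k\partial_lm$. Multiply this equation by $\gamma^{-1}$ and symmetrize in $k,l$. It takes the second form in (B1), with the required positivity because $\xi_kB^k$ is injective. Hence smooth data give a smooth solution of (B2).

### 3. Return to the original equations

Let $\zeta=f-F$ and $(\eta,\mu)=(\mathcal H-h,\mathcal M-m)$. Subtracting (B2) from (3.6) cancels the terms with $W(c)$, and we obtain
$$
\partial_t(\eta,\mu)=\mathcal T(\eta,\mu)+\mathcal A(\alpha\,\partial_{(i}\zeta_{j)}),\qquad\partial_0\zeta=2\alpha\mu.
$$
Put $\vartheta=\eta+\gamma^{jk}\partial_j\zeta_k$ and $E_{ki}=\partial_k\zeta_i-\gamma_{ki}\vartheta$. Up to undifferentiated terms linear in $(\zeta,\mu,\vartheta,E)$,
$$
\partial_0\vartheta\simeq0,\qquad\partial_0E_{ki}\simeq2\alpha\,\partial_k\mu_i,\qquad\partial_0\mu_i\simeq\tfrac12\alpha\gamma^{jk}\partial_jE_{ki}.
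$$
This is a linear homogeneous symmetric hyperbolic system with zero data. Therefore $\zeta=\eta=\mu=0$, and $(\gamma,K)$ solves (3.1)–(3.2).

## APPENDIX C: THE ESTIMATE WITHOUT LOSS OF DERIVATIVES

Consider a smooth solution. Appendix B with $r=s-1$ bounds
$$
\sup_{[0,T]}\big(\|\gamma\|_s+\|\gamma^{-1}\|_{L^\infty}+\|K\|_{s-1}+\|\mathcal H\|_{s-1}+\|\mathcal M\|_{s-1}\big)+\|\mathcal M\|_{L^2H^s} \tag{C1}
$$
in terms of the $H^{s+1}\times H^s$ norm of the data and a lower bound for $\gamma$. Below, $C$ depends only on this bound and on the fixed gauge and multiplier.

Set $y=\|\gamma\|_{s+1}+\|K\|_s$. Write $O_j$ for any field whose $H^j$ norm is at most $C(1+y+\|\mathcal M\|_s)$. The Moser product estimates, applied to (3.5), (3.6) and (B3), give
$$
\begin{aligned}
&\partial_0\gamma=O_s,\qquad\partial_0f=O_s,\qquad\partial_0z_k=-2\alpha\partial_kK+O_s,\qquad\partial_0\mathcal H=O_{s-1},\\
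&\partial_0K=-\tfrac12\alpha\gamma^{kl}\partial_kz_l+2\kappa_KB^l\partial_l\mathcal M^\sharp-4\kappa_K\mathcal Hp+O_s.
\end{aligned} \tag{C2}
$$
The two displayed constraint terms in the last line are only $O_{s-1}$. We remove them in turn. The first step is modeled on the effective viscous flux of compressible fluid dynamics [21].

### 1. The momentum term

Define
$$
\mathcal P=1-\partial_k(B^k)^T\kappa_KB^l\partial_l,
$$
where each derivative acts on everything to its right. By Gårding's inequality, $\mathcal P$ is coercive on $H^1$. Its coefficients are bounded in $H^s$, so elliptic regularity gives $\|\mathcal P^{-1}\phi\|_j\le C\|\phi\|_{j-2}$ for $2\le j\le s+1$.

The momentum part of (3.6) reads
$$
\partial_0\mathcal M=-2\mathcal P\mathcal M^\sharp+J+O_{s-1},\qquad
J=-\tfrac12\alpha\,\partial\mathcal H-4(B^k)^T\partial_k(\kappa_K\mathcal Hp). \tag{C3}
$$
We have $\|J\|_{s-2}\le C$. Since $\partial_0\mathcal H$ and $\partial_0K$ are $O_{s-1}$, we also have $\partial_0J=O_{s-2}$.

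Put $\Xi=\mathcal P^{-1}\mathcal M$ and $V=\mathcal P^{-1}J$, so that $\|\Xi\|_{s+1}+\|V\|_s\le C$. Differentiating $\mathcal P\Xi=\mathcal M$ once in space shows that $\Xi=O_{s+2}$.

The commutator $[\partial_0,\mathcal P]$ is a second-order operator whose coefficients, in divergence form, are $O_s$. Hence
$$
\partial_0\Xi=-2\mathcal M^\sharp+V+O_{s+1},\qquad\partial_0V=O_s.
$$
The tensor $Y=-\kappa_KB^l\partial_l\Xi$ therefore satisfies
$$
\|Y\|_s\le C,\qquad Y=O_{s+1},\qquad\partial_0Y=\kappa_KB^l\partial_l(2\mathcal M^\sharp-V)+O_s.
$$
For $\tilde K=K-Y$, the momentum term cancels:
$$
\partial_0\tilde K=-\tfrac12\alpha\gamma^{kl}\partial_kz_l+\Omega+O_s,\qquad
\Omega=\kappa_K(B^l\partial_lV-4\mathcal Hp). \tag{C4}
$$
Here $\|\Omega\|_{s-1}\le C$ and $\partial_0\Omega=O_{s-1}$. Thus $\Omega$ loses no derivative under $\partial_0$, which is what the next step needs.

### 2. The Hamiltonian term

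Solve, componentwise,
$$
(1-\partial_k\gamma^{kl}\partial_l)\psi=2\Omega/\alpha.
$$
As above, $\|\psi\|_{s+1}\le C$ and $\partial_0\psi=O_{s+1}$. Moreover $-\frac12\alpha\gamma^{kl}\partial_k\partial_l\psi=\Omega+O_s$.

With $\tilde z_k=z_k+\partial_k\psi$, equations (C2) and (C4) become
$$
\partial_0\tilde K=-\tfrac12\alpha\gamma^{kl}\partial_k\tilde z_l+O_s,\qquad
\partial_0\tilde z_k=-2\alpha\partial_k\tilde K+O_s. \tag{C5}
$$

Let $\mathcal E^2$ be the $H^s$ energy of $(\gamma,f,\tilde z,\tilde K)$, formed with the symmetrizer of Appendix B. These fields are bounded in $H^{s-1}\subset W^{1,\infty}$. The usual commutator estimate therefore gives
$$
\frac{d\mathcal E}{dt}\le C(1+\mathcal E+y+\|\mathcal M\|_s).
$$
Since $Y$ and $\partial\psi$ are bounded in $H^s$, we have $y\le C(1+\mathcal E)$ and $\mathcal E\le C(1+y)$. Gronwall's inequality and (C1) now bound $y$ on $[0,T]$.

### 3. Completion of the proof of Theorem 2

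Approximate data in $H^{s+1}\times H^s$ by smooth data with uniformly bounded norms. The smooth solutions exist on a common interval and satisfy the bounds just proved. By property (ii) they converge in $L^2$. Interpolation and weak compactness give a solution in the stated class.

Conversely, every solution in that class yields a solution of (B1) bounded in $H^3$, with $m\in L^2H^4$. Property (ii) therefore gives uniqueness, and together with interpolation it gives continuous dependence. ∎

## REFERENCES

[1] R. Arnowitt, S. Deser, and C. W. Misner, in *Gravitation: An Introduction to Current Research* (Wiley, 1962); J. W. York, Jr., in *Sources of Gravitational Radiation* (Cambridge, 1979).

[2] S. Detweiler, Phys. Rev. D **35**, 1095 (1987).

[3] O. Brodbeck, S. Frittelli, P. Hübner, and O. A. Reula, J. Math. Phys. **40**, 909 (1999).

[4] C. Gundlach, G. Calabrese, I. Hinder, and J. M. Martín-García, Class. Quant. Grav. **22**, 3767 (2005).

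[5] G. Yoneda and H. Shinkai, Phys. Rev. D **63**, 124019 (2001); **66**, 124003 (2002).

[6] G. Calabrese, arXiv:gr-qc/0404036.

[7] V. Paschalidis, Phys. Rev. D **78**, 024002 (2008).

[8] P. Hintz and A. Vasy, Acta Math. **220**, 1 (2018).

[9] P. Hintz, *Constraint damping on subextremal Kerr spacetimes*, arXiv:2606.27658.

[10] D. R. Fiske, Phys. Rev. D **69**, 047501 (2004).

[11] T. Tsuchiya, G. Yoneda, and H. Shinkai, arXiv:1103.1202.

[12] T. Tsuchiya, G. Yoneda, and H. Shinkai, arXiv:1109.5782.

[13] M. Alcubierre et al., Class. Quant. Grav. **21**, 589 (2004).

[14] S. Frittelli, Phys. Rev. D **55**, 5992 (1997).

[15] J. Milnor, Adv. Math. **21**, 293 (1976).

[16] G. A. Burnett, J. Math. Phys. **30**, 90 (1989).

[17] S. Frittelli and R. Gómez, arXiv:gr-qc/0006082.

[18] A. I. Vol'pert and S. I. Hudjaev, Math. USSR-Sb. **16**, 517 (1972).

[19] S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, doctoral thesis, Kyoto University (1984).

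[20] A. Anderson and J. W. York, Jr., Phys. Rev. Lett. **82**, 4384 (1999).

[21] D. Hoff, J. Differential Equations **120**, 215 (1995).
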